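\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\bA}{\bar A}

\title{The Low-Energy Spectrum of the QCD Dirac Operator to Three Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the chiral limit, the density of small eigenvalues of the QCD Dirac operator
has an intercept fixed by the chiral condensate and a slope fixed by the pion
decay constant. We calculate the next two terms, of order $\lambda^2$ and
$|\lambda|^3$, including all logarithms and constants, for any number of
massless flavors and for all three values of the Dyson index. This requires
partially quenched chiral perturbation theory to three loops, but the couplings
of order $p^8$ do not enter. For two flavors the slope vanishes, and we find
that the density departs from its intercept as $-\lambda^2\ln^2|\lambda|$, with
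a coefficient that depends only on the condensate and the decay constant.
\end{abstract}

\section{Introduction}

Few properties of the QCD Dirac operator can be calculated analytically. Most
of them follow from the spontaneous breaking of chiral symmetry, which leaves
the Goldstone bosons as the only light particles. Their effective theory
determines the spectral density $\rho(\lambda)$ for eigenvalues well below the
hadronic scale. At tree level it gives the Banks-Casher relation
$\rho(0)=\Sigma_0/\pi$ \cite{BC}. At one loop it gives a term linear in
$|\lambda|$, found in \cite{SS} for QCD with three or more colors, rederived
with valence quarks in \cite{OTV}, and extended to the other two Dyson classes
in \cite{TV}. These results are summarized in \cite{V}.

The one-loop density has since been obtained for arbitrary quark masses
\cite{Zy,GLu} and in a finite volume \cite{DF}, and it is used to extract the
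condensate from lattice simulations \cite{GLu,Engel}. In \cite{Engel} the
corrections of order $\lambda^2$ are identified but not calculated. They matter
most for two flavors, where the linear term is absent. The highest order
available for the valence quark condensate is two loops \cite{BR}, from which
the $\lambda^2$ term could be extracted. Three-loop results exist for the
unquenched theory \cite{GeL,BH}, as do leading logarithms at higher orders for
degenerate masses \cite{BKL}. They do not determine $\rho(\lambda)$, because the
valence mass has to be continued independently of the sea masses.

In this paper we calculate $\rho(\lambda)$ through three loops. To our knowledge
the three-loop term is new. The calculation can be done in closed form because
only the logarithms of the three-loop vacuum energy contribute to the density.
The result is given in section 3 and derived in sections 4--6.

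\section{Valence Quarks and the Vacuum Energy}

We consider $N_f$ flavors whose mass is sent to zero after the thermodynamic
limit. The density per unit volume follows from the condensate of a valence
quark of mass $m_v$,
\begin{equation}
\Sigma(m_v)=\int d\lambda\,\frac{\rho(\lambda)}{m_v+i\lambda},\qquad
\rho(\lambda)=\frac1\pi\,{\rm Re}\,\Sigma(i\lambda+0).
\end{equation}
As in the work cited above, we assume that $\Sigma(m_v)$ is described by
partially quenched chiral perturbation theory \cite{BG}. We use its replica
form \cite{DS}. The Goldstone field $U$ is a unitary matrix of determinant one
with $N$ sea and $n$ valence indices, and we work to first order in $n$.
The three Dyson classes are specified by
\begin{equation}
\begin{array}{c|c|c|c|c}
\beta & U & N & t & g\\ \hline
1 & \hbox{self-dual} & 2N_f & -1 & 2/F^2\\
2 & \hbox{no further constraint} & N_f & 0 & 2/F^2\\
4 & \hbox{symmetric} & N_f & 1 & 1/F^2
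\end{array}
\end{equation}
where $N_f$ counts Majorana flavors for $\beta=4$. We abbreviate
\begin{equation}
s=1+t^2,\qquad w=s/N,\qquad \tau=t-2w .
\end{equation}
With $P$ the projector on the valence indices, $\bar P=1-P$ and
$M^2=2\Sigma_0m_v/F^2$, the Euclidean Lagrangians are, in the standard notation
\cite{BCE,BL},
\begin{align}
{\cal L}_2={}&\frac1{2sg}\tr[\partial_\mu U\partial_\mu U^\dagger-M^2P(U+U^\dagger)],\\
{\cal L}_4={}&-L_0\tr u_\mu u_\nu u_\mu u_\nu-L_1(\tr u_\mu u_\mu)^2
-L_2(\tr u_\mu u_\nu)^2-L_3\tr(u_\mu u_\mu)^2\nonumber\\
&+L_4\tr u_\mu u_\mu\,\tr\chi_++L_5\tr u_\mu u_\mu\chi_+
-L_6(\tr\chi_+)^2-L_7(\tr\chi_-)^2-\tfrac12L_8\tr(\chi_+^2+\chi_-^2).\nonumber
\end{align}
We define $l_i=16\pi^2sL_i$ (these are not the usual two-flavor constants) and
the combinations $l_m=2l_8-l_5$ and $l_h=wl_5+2sl_7$. In $d=4-2\epsilon$
dimensions the bare couplings are $l_i^r-\Gamma_i/2\epsilon$, with \cite{BCE,BL}
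\begin{equation}
\Gamma_0=\tfrac{N+8t}{48},\quad \Gamma_1=\tfrac1{16},\quad \Gamma_2=\tfrac18,\quad
\Gamma_3=\tfrac{N-4t}{24},\quad \Gamma_6=\tfrac{1+2w^2/s}{16},\quad
\Gamma_m=\tfrac\tau4,\quad \Gamma_h=\tfrac s8 .
\label{Gam}
\end{equation}

The vacuum energy density has the expansion
\begin{equation}
{\cal E}=-\frac{nM^2}{sg}\Big[1-\sum_{k\ge1}x^kf_k(\ell)\Big],\qquad
x=\frac{gM^2}{16\pi^2},\qquad \ell=\ln\frac{M^2}{\mu^2},
\end{equation}
where the $k$-loop term $f_k$ is a real polynomial of degree at most $k$. Throughout,
$\partial$ without a field or index denotes $d/d\ell$. Differentiation with
respect to $m_v$ gives $\Sigma(m_v)/\Sigma_0=1-\sum_kx^k(k+1+\partial)f_k$. The
continuation to $m_v=i|\lambda|$ replaces $x$ by $ix$ and $\ell$ by
$\ell+i\pi/2$. Taking the real part we obtain
\begin{equation}
\frac{\rho(\lambda)}{\rho(0)}=1+\pi x\,\partial f_1
+x^2\Big(3+\partial-\frac{3\pi^2}8\partial^2\Big)f_2
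-\frac\pi2x^3\Big(4+\partial-\frac{\pi^2}6\partial^2\Big)\partial f_3+O(x^4\ell^4),
\label{master}
\end{equation}
where now $M^2=2\Sigma_0|\lambda|/F^2$. The constant term of $f_3$ drops out.
We therefore need neither the couplings of order $p^8$ nor the finite parts of
the three-loop integrals.

From here on we set $M=g=1$ and omit a factor $1/16\pi^2$ per loop. A meson with
zero, one or two valence indices has squared mass $\chi=0$, $\frac12$ or $1$.
We label these lines by $0$, $a$ and $b$. The tadpole and its finite part are
\begin{equation}
A(\chi)=\int_p\frac1{p^2+\chi}=-\frac\chi\epsilon\Big(\frac\chi{\mu^2}\Big)^{-\epsilon},
\qquad \bA(\chi)=A(\chi)+\frac\chi\epsilon\to\chi\ln\frac\chi{\mu^2}.
\end{equation}
This normalization differs from that of \cite{BCE} by $1+O(\epsilon^2)$ per
loop, which does not affect renormalized quantities. We write $A=A(\frac12)$ and
$B=A(1)$, denote derivatives with respect to $\chi$ by primes, and define
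\begin{equation}
W=NA,\quad y=-wB,\quad u_a=tA+y,\quad u=tB-w(B+B'),\quad u'=tB'-w(2B'+B'').
\end{equation}
In renormalized expressions these symbols stand for their finite parts. With
$\alpha=\ell-\ln2$,
\begin{equation}
A=\alpha/2,\qquad A'=\alpha+1,\qquad B=\ell,\qquad B'=\ell+1,\qquad B''=1 .
\label{values}
\end{equation}

\section{Chiral Expansion of the Dirac Spectrum}

At one loop $\partial f_1=(N+2\tau)/8$, and (\ref{master}) reproduces the slope
\cite{SS,TV}
\begin{equation}
\frac{\rho'(0)}{\rho(0)}=\frac{(N_f-2)(N_f+\beta)}{16\pi\beta N_f}\,\frac{\Sigma_0}{F^4}.
\end{equation}
(The factor $1/N_f$, which is present in \cite{TV}, is missing in \cite{V}.)
At two loops we find
\begin{equation}
f_2=-\tfrac18\big(sB^2+tWA+2Wy+u^2\big)+l_m(W+2u)+2l_hB+k_0,
\label{f2}
\end{equation}
where $k_0$ is the tree-level contribution of order $p^6$. Our main result is
the three-loop term
\begin{equation}
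\partial f_3=R+\partial f_L\big|_{d=4}+\tfrac18\partial^2Q .
\label{f3}
\end{equation}
The polynomial $R$ contains no couplings. In the following table, $128R$ is the
sum of all entries, each multiplied by the labels of its row and its column:
\begin{equation}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
 & \alpha^2 & \alpha\ell & \ell^2 & \alpha & \ell & 1\\ \hline
N^3 & 1/4 & 0 & 0 & 1/8 & 0 & -103/192\\
tN^2 & 3/4 & 2 & 0 & -5/4 & -1/3 & -491/96\\
N & 1/2 & -4 & 2 & 1 & -10/3 & 14/3\\
t^2N & 11/2 & 0 & 8 & 0 & -58/3 & -31/6\\
t & -16 & -96 & 144 & -16/3 & 268/3 & 347/3\\
sw & 2 & 72 & -138 & 14 & -32 & -391/6\\
t^2w & 0 & 0 & -288 & 0 & -32 & -40/3\\
tw^2 & 0 & 0 & 592 & 0 & 224 & 64\\
w^3 & 0 & 0 & -448 & 0 & -640/3 & -88
\end{array}
\label{R}
\end{equation}
The dependence on the couplings is given by
\begin{align}
f_L={}&-l_mQ_m-l_hQ_h-l_3Q_1-l_0Q_2-(l_2+2l_6)Q_3-Q/d\nonumber\\
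&+l_m^2(\tfrac12NA'+4u')+8l_hl_mB'+k_1W+k_2u+k_3B,\label{fL}
\end{align}
where
\begin{align}
Q_m&=\tfrac14W^2+2Wu+2u^2+tW(\tfrac12A-B)+sB(B+B')+\tfrac14Nu_aA'+uu',\nonumber\\
Q_h&=WB+u(2B+B'),\qquad Q_1=(\tfrac12W+u+y)^2,\nonumber\\
Q_2&=sB^2+(u+y)^2+\tfrac12tWA+2Wy,\qquad Q_3=s(\tfrac12WA+2uB-tB^2),\nonumber\\
Q&=2l_0Q_1+l_3(Q_1+Q_2)+(2l_1+l_2)Q_3 .
\end{align}
The constants $k_1$, $k_2$ and $k_3$ are the tree-level terms of order $p^6$ in
the valence-sea mass, the valence-valence mass and the singlet (hairpin) vertex.
The two squared masses are shifted by $k_1x^2M^2$ and $2k_2x^2M^2$. Only the
combination $Nk_1/2+\tau k_2+k_3$ enters the density. In (\ref{f2}) and
(\ref{f3}) all couplings are renormalized at the scale $\mu$.

The highest logarithm at each order is free of these couplings. For $\beta=2$,
where $x=\Sigma_0|\lambda|/4\pi^2F^4$, keeping only this logarithm gives
\begin{equation}
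\frac{\rho(\lambda)}{\rho(0)}\simeq1+\frac{\pi(N_f^2-4)}{8N_f}\,x-\frac3{2N_f^2}\,x^2\ell^2
+\frac\pi{64}\Big(\frac{448}{N_f^3}+\frac{64}{N_f}+\frac{3N_f}2-\frac{N_f^3}4\Big)x^3\ell^2 .
\end{equation}
For general $\beta$ the coefficient of $x^2\ell^2$ is $-\frac38(\tau^2+tN/4)$.
At $N_f=2$ it equals $-9/8$, $-3/8$ and $-9/16$ for $\beta=1$, 2 and 4,
respectively. The two-flavor density is thus not flat in any of the three
classes. For $\beta=2$ it reads
\begin{align}
\frac{\rho(\lambda)}{\rho(0)}=1&-x^2\Big[\frac38\ell^2
+\Big(\frac{5+3\ln2}8+3l_m-6l_h\Big)\ell+c_2\Big]\nonumber\\
&+\pi x^3\Big[\frac{89}{64}\ell^2+\Big(\frac{503}{384}+\frac9{16}\ln2+l_*\Big)\ell+c_3\Big]
+O(x^4\ell^4),\label{two}
\end{align}
with
$l_*=12l_m-8l_h+11l_0-\frac72l_1-\frac{35}4l_2+\frac{29}4l_3-14l_6$.
The constants $c_2$ and $c_3$ follow from (\ref{f2}) and (\ref{f3}) and are the
only places where the $k_i$ appear. The running $dl_i/d\ln\mu^2=-\Gamma_i/2$
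cancels the scale dependence of the coefficients of $x^2\ell$ and $x^3\ell$, as
it must.

\section{Vacuum Diagrams of the Leading Order Lagrangian}

We remove the constraint on the determinant by writing $U=e^{i\eta}e^{i\Theta}$,
where $\tr\Theta$ is unrestricted and $\eta$ is a scalar with propagator
$-w/p^2$. The sum of $\eta$ and the trace part of $\Theta$ then has a vanishing
propagator and drops out of all diagrams. This is the $U(1)$ ghost known from
color-flow calculations \cite{color}. We use the field $\phi=2\sin(\Theta/2)$.
In the eigenbasis of $\Theta$ the kinetic term is $\frac12\sum|\partial\phi_{ij}|^2$
weighted by $\cos^2\frac{\Theta_i-\Theta_j}4/\cos^2\frac{\Theta_i+\Theta_j}4$.
Expanding this and the mass term gives
\begin{align}
s{\cal L}_2&=\tfrac12\tr[(\partial\phi)^2+P(\phi+\eta)^2]-\tfrac12N(\partial\eta)^2+V_4+V_6+\dots,\nonumber\\
V_4&=\tfrac18\tr\phi\,\partial\phi\,\phi\,\partial\phi
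-\tr P\big(\tfrac18\phi^3\eta+\tfrac14\phi^2\eta^2+\tfrac16\phi\eta^3+\tfrac1{24}\eta^4\big),\\
V_6&=\tfrac1{64}\tr(\phi^3\partial\phi\,\phi\,\partial\phi+\phi^2\partial\phi\,\phi^2\partial\phi)
+\tr P\big(\tfrac1{48}\phi^3\eta^3-\tfrac1{128}\phi^5\eta\big).\nonumber
\end{align}
In $V_6$ we have dropped terms with more $\eta$'s than $\phi$'s, since massless
tadpoles vanish.

Let $D=p^2+1$ and $D_a=p^2+\frac12$. The quadratic part is diagonalized by
$\phi=\phi_0+\zeta P$ with $\zeta=-\eta/D$. With $\xi=\zeta+\eta$, we need three
singlet propagators,
\begin{equation}
S_1=\langle\zeta\zeta\rangle=-\frac w{p^2D^2},\qquad
S_2=\langle\zeta\xi\rangle=\frac w{D^2},\qquad
S_3=\langle\xi\xi\rangle=-\frac{wp^2}{D^2}.
\end{equation}
Their tadpoles are $z_1=w(B-B')$, $z_2=-wB'$ and $z_3=-w(B+B')$. At coinciding
points we also have $\langle\zeta\eta\rangle=y$ and
$\langle(\partial\zeta)^2\rangle=-z_2$. The flavor structure of a $\phi_0$ line
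is given by \cite{BL}
\begin{equation}
\langle\tr\phi_0X\phi_0Y\rangle=\tr X\,\tr Y+t\,\tr X\tilde Y,\qquad
\langle\tr\phi_0X\,\tr\phi_0Y\rangle=\tr XY+t^2\tr X\tilde Y,
\end{equation}
where $\tilde Y$ is the transpose or the dual of $Y$. We call the second terms
twisted. Diagrams without a valence index are scaleless, so at first order in
$n$ exactly one index loop is a valence loop. All averages below are divided by
$n$.

Counting the quadratic modes gives $f_1=(W+tB)/d-wB/2$ up to a constant. With
$v=tB+z_1=u-2y$ and $q=W+v$, Wick's theorem gives $\langle\tr P\phi^2\rangle=q$,
$\langle\tr P\phi P\phi\rangle=v$ and
\begin{align}
\langle\tr\phi\,\partial\phi\,\phi\,\partial\phi\rangle&=-sB^2-tWA-v(v+y),\nonumber\\
\langle\tr P\phi^4\rangle&=q^2+qv+v^2+sB^2+tWA,\nonumber\\
\langle\tr P\phi P\phi^3\rangle&=2qv+v^2+sB^2,\label{wick}\\
\langle\tr P\phi^2P\phi^2\rangle&=q^2+2v^2+sB^2+tWA.\nonumber
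\end{align}
Together with $\langle\tr P\phi^3\eta\rangle=y(2W+3v)$ and
$\langle\tr P\phi^2\eta^2\rangle=2y^2$, the first line shows that
$\langle V_4\rangle$ is the first term of (\ref{f2}).

At three loops there are three topologies. The first is $\langle V_6\rangle$.
Contracting the differentiated fields or the $\eta$'s first and using
(\ref{wick}) we obtain
\begin{align}
\langle\tr\phi^3\partial\phi\,\phi\,\partial\phi\rangle={}&-sB^2(2W+3v)-\tfrac12sWAB
-(v+y)(2qv+v^2+sB^2)-tWA(q+tA),\nonumber\\
\langle\tr\phi^2\partial\phi\,\phi^2\partial\phi\rangle={}&-sB(WA+2tB^2+4z_1B)-sWA^2-tWAv\nonumber\\
&-(v+y)(q^2+2v^2+sB^2+tWA),\label{six}\\
\langle\tr P\phi^5\eta\rangle={}&y(3q^2+6qv+6v^2+5sB^2+3tWA),\qquad
\langle\tr P\phi^3\eta^3\rangle=6y^3 .\nonumber
\end{align}

The second topology is a loop with two tadpole insertions. One contraction in
$V_4$ leaves the quadratic vertex
\begin{equation}
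\Pi_a\tr P\phi_0\bar P\phi_0+\tfrac12\Pi_b\tr(P\phi_0)^2+H(\tr P\phi_0)^2
+\tilde H\,\tr P\phi_0\,\tr\bar P\phi_0-J\eta\,\tr P\phi_0
\end{equation}
up to terms that contribute at order $n^2$. The kernels are
\begin{gather}
\Pi_a=\tfrac14(tAD_a-u_a),\qquad \Pi_b=\tfrac14vD-\tfrac12u,\qquad
H=\tfrac18B(p^2-1),\nonumber\\
\tilde H=\tfrac14A(p^2-\tfrac12),\qquad J=\tfrac18(2W+5v+8y)-u/2D .
\end{gather}
To second order this vertex contributes
\begin{equation}
f_{\rm ch}=\int_p\Big[-\frac{N\Pi_a^2}{2D_a^2}-\frac{t\Pi_b^2+4sH\Pi_b}{4D^2}
+\frac{wJ^2-sN\tilde H^2}{2p^2D}\Big],
\label{chain}
\end{equation}
and partial fractions give
\begin{align}
128f_{\rm ch}={}&8tWAu_a+4Nu_a^2A'+8tu(vB+uB')+8sB[(u+v)B+2uB']+9sWAB\nonumber\\
&+y(2W+v)^2+8z_2u(2W+v+2u)-8wu^2B''.\label{chain2}
\end{align}

The third topology is the basketball, two vertices $V_4$ joined by four lines.
We reduce it to the position space integrals
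\begin{gather}
I=\int G_1G_2G_3G_4,\qquad Z(12|34)=\int(\partial G_1\cdot\partial G_2)G_3G_4,\nonumber\\
X=\int(\partial G_1\cdot\partial G_2)(\partial G_3\cdot\partial G_4).
\end{gather}
Both $I$ and $X$ are symmetric in the four propagators $G_i$. The reduction uses
only momentum conservation and the cancellation of propagators against
$D_i=p_i^2+\chi_i$, which produces products of tadpoles $A_i=A(\chi_i)$. For
example, the integral with numerator $(p_1\cdot p_2)^2$ is
\begin{equation}
K(12|34)=X-\tfrac12(\chi_1+\chi_2-\chi_3-\chi_4)Z(12|34)-\tfrac12(\chi_1A_1+\chi_2A_2)A_3A_4 .
\label{K}
\end{equation}
We order the basketball diagrams by the number of singlet lines. Four singlet
lines give a term of order $n^2$.

\medskip\noindent{\it No singlet line.}
For the cyclic order $(1234)$ the vertex is proportional to
$V_{13}=-\frac12(p_1\cdot p_3+p_2\cdot p_4)$, and the masses obey
$\chi_1+\chi_3=\chi_2+\chi_4$. If the same lines are opposite at both vertices,
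the numerator is $V_{13}^2=(p_1\cdot p_3)(p_2\cdot p_4)+\frac1{16}(D_1+D_3-D_2-D_4)^2$,
and the integral is
\begin{equation}
E(13|24)=X-\tfrac18[(\chi_1A_1+\chi_3A_3)A_2A_4+(\chi_2A_2+\chi_4A_4)A_1A_3].
\end{equation}
Otherwise the numerator is $V_{13}V_{12}$, and the index flow forces
$\chi_4=\chi_1$ and $\chi_3=\chi_2$. Squaring
$V_{12}+V_{13}=\frac14\sum p_i^2-V_{14}$ we find the integral
\begin{align}
C(1,2)&=-\tfrac12X+Y(1,2)-\tfrac14A_1A_2(\chi_1A_2+\chi_2A_1),\nonumber\\
Y(1,2)&=\tfrac14(\chi_1^2+\chi_2^2)I+\tfrac14(\chi_1+\chi_2)[Z(11|22)+Z(22|11)].
\end{align}
For equal masses $\chi I+3Z=A^3$, and we use $C=-X/2+\chi^2I/6-\chi A^3/6$.

There are 16 ways to twist the four lines. For $E$ they give four, three, two
and one index loops in 1, 4, 7 and 4 cases. For $C$ they give three, two and one
loops in 1, 7 and 8 cases. A configuration with $j$ loops has weight
$N^{j-1}t^{4-j}$, except that the untwisted and the fully twisted configurations
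carry no factor of $t$. Choosing the valence loop in all possible ways, we obtain
\begin{align}
128f^{(0)}=-4\big[&4N(N+t)^2E(a0|a0)+4tN(N+t)E(b0|aa)+4t^2NE(ba|ba)\nonumber\\
&+2NE(aa|aa)+4tE(bb|bb)+4N(1+2t^2+tN)C(a,0)\nonumber\\
&+4N(1+2t^2)C(a,b)+2tN(N+2t)C(a,a)+16tC(b,b)\big].\label{b0}
\end{align}

\medskip\noindent{\it One singlet line.}
Let line 4 be the singlet. The vertex multiplying $\tr P\phi_0\phi_0\phi_0$,
with line 2 in the middle, is $-\zeta\omega_2/8$, where
$\omega_2=4p_2\cdot p_4+D_2-D_1-D_3$. We define $\omega_1$ and $\omega_3$ by
permutation. Both projectors have to lie on the valence loop, and the sum over
twists gives
\begin{equation}
128f^{(1)}=-N(N+t)\langle\omega_2^2\rangle_{a0a}-tN\langle(\omega_1+\omega_2)^2\rangle_{aab}
-\tfrac13(1+3t^2)\langle(\omega_1+\omega_2+\omega_3)^2\rangle_{bbb}.
\label{b1}
\end{equation}
The subscripts are the lines 1, 2 and 3, and line 4 is $S_1$. Since
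$p^2S_k=-S_{k+1}$, the three integrals are
\begin{align}
\langle\omega_2^2\rangle_{a0a}&=16X(aa0S_1)-8Z(0,S_2-S_1|aa)-(z_1+z_2)A^2,\nonumber\\
\langle(\omega_1+\omega_2)^2\rangle_{aab}&=16X(aabS_1)+24Z(aa|bS_2)+4I(aabS_3)-24z_2AB,\\
\langle(\omega_1+\omega_2+\omega_3)^2\rangle_{bbb}&=16I(bbbS_3)-3(z_1+9z_2)B^2 .\nonumber
\end{align}

\medskip\noindent{\it Two and three singlet lines.}
Using $\partial_\mu\partial_\mu\zeta=\xi$, the corresponding parts of $V_4$ become
\begin{equation}
-\tfrac14[(\partial\zeta)^2+\xi^2]\tr P\phi_0\bar P\phi_0-\tfrac14\xi^2\tr(P\phi_0)^2
+\tfrac18\zeta^2\tr P\phi_0PD\phi_0+(\tfrac1{24}D\zeta^3-\tfrac16\xi^3)\tr P\phi_0 .
\end{equation}
They contribute
\begin{align}
128f^{(2,3)}={}&-8N[K(S_1S_1|aa)+2Z(S_2S_2|aa)+I(aaS_3S_3)]-16tI(bbS_3S_3)\nonumber\\
&-\tfrac{32}3I(bS_3S_3S_3)+4tBz_2(z_1+4z_2)+\tfrac{16}3z_2^3+2z_1^2z_2-\tfrac23z_1^3 .
\label{b2}
\end{align}

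We now add (\ref{six}), (\ref{chain2}) and the products of tadpoles in
(\ref{b0})--(\ref{b2}). Their total contribution to $128f_3$ simplifies to
\begin{align}
T={}&\tfrac43tN(4t-N)A^3+(10+16t^2)WAB+4tWA(3y-u)+4Nu_a^2A'\nonumber\\
&+W[8u^2+8tBu-24tBy-(2+20t^2)B^2]+\tfrac83u^3+8u^2u'+8sB(B+2B')u .
\label{T}
\end{align}
We denote by ${\cal B}$ the sum of the remaining terms in (\ref{b0})--(\ref{b2}),
which are multiples of $I$, $Z$, $X$, $Y$ and $K$. The three-loop diagrams of
${\cal L}_2$ then add up to $(T+{\cal B})/128$.

\section{Logarithms of the Basketball Integrals}

The poles and logarithms of ${\cal B}$ follow from the short distance expansion
of the propagators, as in \cite{GeL,BCE}. Let $r$ be one quarter of the squared
distance. In our normalization
\begin{equation}
G=\frac hr\,{}_0F_1(\epsilon;\chi r)+A(\chi)\,{}_0F_1(2-\epsilon;\chi r),\qquad
\int d^dx=\int_0^\infty\frac{r\,dr}{(1-\epsilon)h},\qquad h=\Big(\frac r{r_0}\Big)^\epsilon,
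\end{equation}
where $r_0\propto1/\mu^2$ stays finite for $\epsilon\to0$. With a dot for $d/dr$,
the integrands of $I$, $Z$ and $X$ are $G_1G_2G_3G_4$,
$r\dot G_1\dot G_2G_3G_4$ and $r^2\dot G_1\dot G_2\dot G_3\dot G_4$. Poles arise
only from the terms $h^j/r^2$ with $j=2,3,4$. The integral of such a term over
$0<r<r_0$ is $1/[(j-1)(1-\epsilon)\epsilon]$.

After the substitution $A=\bA-\chi/\epsilon$, these terms form a polynomial in
the $\bA_i$. Its poles are treated in the next section. We call its part of
order $\epsilon^0$, without the constant, $\Omega$. Let $\sigma_i$, $e_i$ and
$\kappa_i$ be the sum, the sum of pair products and the sum of squares of the
three $\chi_j$ with $j\ne i$, and let $\chi_{ij}=\chi_i+\chi_j$. Multiplying out
the series we find
\begin{align}
\Omega_I={}&\sum_{i<j}\bA_i\bA_j+\sum_i\bA_i\big(\tfrac38\chi_i-\tfrac12\sigma_i\big),\nonumber\\
\Omega_X={}&\sum_i\chi_i\bA_i\big(-\tfrac18e_i+\tfrac1{32}\kappa_i-\tfrac1{72}\chi_i\sigma_i
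+\tfrac{11}{1152}\chi_i^2\big),\nonumber\\
\Omega_Z={}&-\tfrac14\chi_{34}\bA_3\bA_4-\tfrac14(\chi_1\bA_1+\chi_2\bA_2)(\bA_3+\bA_4)\\
&+\big\{\chi_1\bA_1\big(-\tfrac5{72}\chi_1+\tfrac38\chi_2+\tfrac1{16}\chi_{34}\big)+(1\leftrightarrow2)\big\}\nonumber\\
&+\big\{\bA_3\big[\tfrac12\chi_1\chi_2+\tfrac18(\chi_1^2+\chi_2^2-\chi_3\chi_{12})+\tfrac58\chi_4^2
+\tfrac1{16}\chi_3\chi_4-\tfrac1{144}\chi_3^2\big]+(3\leftrightarrow4)\big\}.\nonumber
\end{align}
The rest of each integral is finite and can be evaluated at $d=4$. It depends on
$\mu$ only through the splitting point $r_0$. Its derivative with respect to
$\ell$ is therefore $-c$, where $c$ is the coefficient of $1/r^2$ in the
integrand at $r=r_0$. Omitting $\ln(r/r_0)$, the four-dimensional series are
\begin{align}
rG&=1+\bA r+(\tfrac12\chi\bA-\tfrac34\chi^2)r^2+(\tfrac1{12}\chi^2\bA-\tfrac7{36}\chi^3)r^3+\dots,\\
-r^2\dot G&=1-\chi r-(\tfrac12\chi\bA-\tfrac14\chi^2)r^2-(\tfrac16\chi^2\bA-\tfrac{11}{36}\chi^3)r^3
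-(\tfrac1{48}\chi^3\bA-\tfrac{31}{576}\chi^4)r^4+\dots\nonumber
\end{align}
For $I$, $Z$ and $X$, $c$ is the coefficient of $r^2$, $r^3$ and $r^4$ in the
product of the four series. Since $\partial\bA_i=\chi_i$, the derivative
$\Psi=\partial\Omega-c$ of the subtracted integrals is
\begin{align}
\Psi_I={}&-\sum_{i<j}(\bA_i-\chi_i)(\bA_j-\chi_j)+\sum_i\chi_i\big(\tfrac98\chi_i-\tfrac12\bA_i\big),\nonumber\\
\Psi_X={}&-\tfrac14\sum_{i<j}\chi_i\bA_i\chi_j\bA_j
+\sum_i\chi_i\bA_i\big(\tfrac12e_i+\tfrac18\kappa_i-\tfrac16\chi_i\sigma_i+\tfrac1{48}\chi_i^2\big)\nonumber\\
&-\chi_1\chi_2\chi_3\chi_4-\sum_i\chi_i^2\big(\tfrac38e_i-\tfrac7{24}\chi_i\sigma_i+\tfrac{17}{384}\chi_i^2\big),\nonumber\\
\Psi_Z={}&(\chi_{12}-\tfrac12\chi_{34})\bA_3\bA_4+\tfrac12(\chi_1\bA_1+\chi_2\bA_2)(\bA_3+\bA_4)\label{Psi}\\
&+\big\{\chi_1\bA_1\big(\tfrac16\chi_1-\tfrac12\chi_2-\tfrac14\chi_{34}\big)+(1\leftrightarrow2)\big\}\nonumber\\
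&+\big\{\bA_3\big[\tfrac12\chi_{12}(\chi_3-\chi_{12})+\tfrac12\chi_4^2-\tfrac14\chi_3\chi_4-\tfrac1{12}\chi_3^2\big]
+(3\leftrightarrow4)\big\}\nonumber\\
&-\tfrac38(\chi_1^3+\chi_2^3)+\tfrac58\chi_1\chi_2\chi_{12}
+\chi_{34}\big[\tfrac12\chi_1\chi_2+\tfrac3{16}(\chi_1^2+\chi_2^2)\big]\nonumber\\
&-\tfrac78\chi_{12}(\chi_3^2+\chi_4^2)+\tfrac{11}{16}\chi_3\chi_4\chi_{34}+\tfrac3{16}(\chi_3^3+\chi_4^3).\nonumber
\end{align}
These expressions satisfy the identity
$\chi_1I+Z(12|34)+Z(13|24)+Z(14|23)=A_2A_3A_4$ for arbitrary masses. They also
agree with the closed form
$\Gamma(2-\epsilon)\Gamma(\epsilon)\Gamma(2\epsilon-2)^2\Gamma(3\epsilon-4)/\Gamma(4\epsilon-4)$
of $X$ for $\chi_i=(1,1,0,0)$, and with the known poles of $I$ for equal masses
\cite{Broad}.

A singlet line $S_k$ is obtained by multiplying by $\chi^{k-2}$ and applying
$-w\,d/d\chi$ at $\chi=1$. For $k=1$ the value at $\chi=0$ is subtracted first.
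The same rule applies to (\ref{K}). With a factor $-w$ removed for each singlet
line, the required values of $\Psi$ are
\begin{equation}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|cccccc}
 & \alpha^2 & \alpha\ell & \ell^2 & \alpha & \ell & 1\\ \hline
X(aa00) & -1/64 & 0 & 0 & -1/384 & 0 & 95/3072\\
X(baa0) & -1/64 & -1/8 & 0 & 55/384 & 1/24 & 503/3072\\
X(bbaa) & -1/64 & -1/4 & -1/4 & 69/128 & 1 & -315/1024\\
X(aaaa) & -3/32 & 0 & 0 & 67/192 & 0 & -209/1536\\
X(bbbb) & 0 & 0 & -3/2 & 0 & 67/12 & -209/96\\
Y(a,0) & -1/32 & 0 & 0 & 1/96 & 0 & 7/128\\
Y(a,b) & 1/16 & -1/16 & -5/16 & 1/32 & 5/8 & 41/128\\
I(aaaa) & -3/2 & 0 & 0 & 5/2 & 0 & -3/8\\
I(bbbb) & 0 & 0 & -6 & 0 & 10 & -3/2\\
X(aa0S_1) & 0 & -1/8 & 0 & -1/16 & -1/12 & 51/128\\
Z(0,S_2-S_1|aa) & 1/4 & 1/2 & 0 & -1/4 & -1/12 & -5/8\\
X(aabS_1) & 0 & -1/8 & -1/4 & -1/16 & 1/12 & 409/384\\
Z(aa|bS_2) & 0 & 1/4 & -1/2 & 1/8 & 1 & 121/96\\
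I(aabS_3) & -1/4 & -3 & -2 & 9/4 & 4 & 21/16\\
I(bbbS_3) & 0 & 0 & -9 & 0 & 12 & 1/4\\
K(S_1S_1|aa) & 0 & 0 & -1/4 & 0 & 1/4 & -1/8\\
Z(S_2S_2|aa) & 0 & 0 & 0 & -1 & -2 & 2\\
I(aaS_3S_3) & -1/4 & -4 & -4 & 9/4 & 5 & 49/16\\
I(bbS_3S_3) & 0 & 0 & -13 & 0 & 14 & 2\\
I(bS_3S_3S_3) & 0 & 0 & -18 & 0 & 16 & 15/4
\end{array}
\label{tab}
\end{equation}
Inserting them in ${\cal B}$ defines the polynomial $\Psi_{\cal B}$.

\section{Counterterms and Renormalization}

We expand ${\cal L}_4$ using $U=e^{i\psi}$ with $\psi=\phi+\eta+\phi^3/24+\dots$
and $u_\mu\propto\partial_\mu\psi-\frac1{24}[\psi,[\psi,\partial_\mu\psi]]+\dots$.
Its quadratic part shifts the kernels of section 4 by
\begin{equation}
\delta\Pi_a=2l_5D_a+l_m,\qquad \delta\Pi_b=4l_5D+4l_m,\qquad
\delta H=4l_7,\qquad \delta J=-p^2\delta\Pi_b/D .
\label{shift}
\end{equation}
A single insertion in a loop contributes
\begin{equation}
\int_p\Big[\frac{N\delta\Pi_a}{D_a}+\frac{t\,\delta\Pi_b+2s\,\delta H}{2D}
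+\tfrac12\delta\Pi_bS_3\Big]=l_m(W+2u)+2l_hB,
\end{equation}
which completes (\ref{f2}). By the same formula, any quadratic vertex of order
$p^6$ gives a linear combination of $W$, $u$ and $B$.

In the quartic part of ${\cal L}_4$, the planar and crossed contractions of a
single trace of four derivatives give $Q_1$ and $Q_2$. The connected contraction
of two traces gives $Q_3$. Each non-matching pairing of Lorentz indices carries
a factor $1/d$, and $l_4$ does not contribute at first order in $n$. The average
of the quartic vertex is
\begin{align}
&-l_3Q_1-l_0Q_2-(l_2+2l_6)Q_3-Q/d-l_7sB(2W+3u+2y)\nonumber\\
&-l_m\big[\tfrac14W^2+W(u+y)+\tfrac14tWA+\tfrac12sB^2+\tfrac32u(u+y)-y^2\big]\nonumber\\
&-l_5\big[\tfrac12Wy+\tfrac12tWA+sB^2+u^2-\tfrac12uy-y^2\big].
\end{align}
We add the terms of first order in (\ref{shift}) from (\ref{chain}). The
constants $l_5$ and $l_7$ then combine into $l_h$, and we obtain the first line
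of (\ref{fL}). The terms of second order are
\begin{equation}
l_m^2(\tfrac12NA'+4u')+8l_hl_mB'-2l_5l_m(W+4u)+8l_5(wl_m-l_h)B .
\end{equation}
The last two are tree-level terms of order $p^6$, and we include them in the
$k_i$. Up to a constant, the bare three-loop vacuum energy is thus
$(T+{\cal B})/128+f_L$.

It remains to remove the poles. A polynomial in the bare tadpoles equals
$e^{-\partial/\epsilon}$ applied to the same polynomial in their finite parts,
with $\partial A=\frac12$ and $\partial B=\partial A'=\partial B'=1$. Poles that
are quadratic in the finite parts cannot be absorbed by any new coupling, so
they have to cancel. For each basketball integral the residue of this pole is
minus the quadratic part of (\ref{Psi}). For ${\cal B}$ the residue is
\begin{align}
{\cal R}={}&(-N^3-5tN^2+8N+10t^2N+24t-8sw)A^2+(-4tN^2+6N-4t^2N+40t)AB\nonumber\\
&+(-4N^2-4tN+32s)Az_3+(-3N-10t^2N-24t+14sw+32t^2w-16tw^2)B^2\nonumber\\
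&+(-8tN-20-52t^2+64tw-32w^2)Bz_3-(10N+16\tau)z_3^2 .
\end{align}
With the independently known coefficients (\ref{Gam}), the total residue is
\begin{equation}
{\cal R}-\partial T+16\tau Q_m+8sQ_h+(4N-8t)Q_1+(2N+8t)Q_2+(20+16w^2/s)Q_3 .
\end{equation}
Using $t^3=t$ and $wN=s$, one finds that the coefficient of every monomial in
the tadpoles vanishes. This tests the weights in (\ref{b0})--(\ref{b2}), the
polynomial $T$ and the first line of (\ref{fL}), for all $N$ and $\beta$.

Among the poles linear in the finite parts, those multiplying $A'$ and $u'$
cancel between $T$ and the two lines of (\ref{fL}). The others multiply $W$, $u$
and $B$, and are removed by minimal subtraction of $k_1$, $k_2$ and $k_3$. Poles
that multiply no tadpole are absorbed at order $p^8$.

Finite terms are left over only from the explicit dependence on $d$. For
${\cal B}$ they are contained in $\Omega$. In $f_L$ they come from
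$1/d=\frac14+\frac\epsilon8+\frac{\epsilon^2}{16}+\dots$. With renormalized
couplings the term $-Q/d$ leaves $\frac18\partial Q$, which accounts for the
last term of (\ref{f3}). With the poles of the couplings it leaves
$\frac1{32}(2-\partial)Q_\Gamma$, where $Q_\Gamma$ is $Q$ evaluated at
$l_i=\Gamma_i$. We conclude that
\begin{equation}
128R=\Psi_{\cal B}+\partial T+4(2-\partial)\,\partial Q_\Gamma,\qquad
Q_\Gamma=\frac{N+2t}{12}Q_1+\frac{N-4t}{24}Q_2+\frac14Q_3 .
\end{equation}
Substituting (\ref{values}), (\ref{T}) and (\ref{tab}) gives the table (\ref{R}).
For instance, its first row is the sum of $-16\Psi_{X(aa00)}$ and
$\alpha/12-1/24$ from $Q_\Gamma$. This establishes (\ref{f3}).

The finite terms can be compared with published two-loop results, because
cutting a line of a vacuum diagram gives a self-energy. For $N=3$ and $t=0$, the
term $\frac18\partial Q$ contributes $-l_0+4l_1+2l_2-\frac52l_3$, in units of
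$M^6/(16\pi^2F^2)^2$, to the squared valence meson mass. This agrees with the
corresponding terms of \cite{BDL} at zero sea mass.

\section{Conclusions}

We have extended the expansion of the Dirac spectrum in the chiral limit from
the slope to the terms of order $\lambda^2$ and $|\lambda|^3$, for all $N_f$ and
all three Dyson classes. The coefficients of $\lambda^2\ln^2|\lambda|$ and
$|\lambda|^3\ln^2|\lambda|$ are determined by $\Sigma_0$ and $F$. The single
logarithms involve the couplings of order $p^4$, and each of the two constants
involves one combination of couplings of order $p^6$. For two flavors, the
vanishing of the slope does not persist at higher orders, and the shape of the
density near the origin is given by (\ref{two}).

The calculation applies to massless sea quarks in infinite volume. In a box of
size $L$ it requires $|\lambda|$ to lie well above the Thouless energy
$F^2/\Sigma_0L^2$. At nonzero sea mass the finite parts of the three-loop
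integrals contribute to the density, and we have not calculated them.

\end{document}
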